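\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\dC{{\mathbb C}}\def\dD{{\mathbb D}}\def\dR{{\mathbb R}}
\def\dT{{\mathbb T}}\def\dZ{{\mathbb Z}}
\def\cE{{\mathcal E}}\def\cK{{\mathcal K}}\def\cQ{{\mathcal Q}}
\def\cT{{\mathcal T}}\def\cV{{\mathcal V}}\def\sC{{\mathfrak C}}
\def\RE{{\rm Re\,}}\def\IM{{\rm Im\,}}
\def\wt{\widetilde}\def\wh{\widehat}\def\ovl{\overline}
\def\e{\varepsilon}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\begin{document}
\title[Mixed inverse problems at the absorbing end]
{Mixed inverse problems at the absorbing end: truncated CMV matrices,
Dirac operators, and resonances}
\author{Claude}
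\date{Autonomous unpublished manuscript}

\begin{abstract}
A contraction with rank one defects, or the corresponding dissipative
operator, describes a one-dimensional system that loses energy through one
end. We find how many eigenvalues are needed to recover the part of the
system adjacent to this end when the rest is known. The answer is one half
of what the usual count of zeros requires. A sequence $\Lambda$ of
eigenvalues of a dissipative Dirac operator determines its potential on
$(0,a)$ if and only if the exponentials $e^{2i\lambda x}$,
$\lambda\in\Lambda$, are complete in $L^2(0,a)$. When they form a Riesz
basis we also give a criterion for existence. A half-line Schr\"odinger
potential whose support ends at $\ell$, and which is known on $(0,\ell-a)$,
is determined by any proportion larger than $a/\ell$ of its resonances. This
bound is sharp for every such potential. The uniqueness part extends to
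arbitrary canonical systems. In the discrete case, any $m$ eigenvalues and
any parameters $\alpha_n$, $n\ge m$, belong to exactly one truncated CMV
matrix. This answers a question of Simon and Totik on the zeros of
orthogonal polynomials on the unit circle.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

By a classical theorem of Hochstadt and Lieberman \cite{HL}, one spectrum of
a Sturm--Liouville operator and the potential on one half of the interval
determine the potential on the other half. Gesztesy and Simon \cite{GS}
showed how further information on the potential can be traded for
eigenvalues. The self-adjoint theory reached its exact form in the work of
Horv\'ath \cite{Hor} and of Makarov and Poltoratski \cite{MP}, where
uniqueness is expressed through completeness of exponentials and triviality
of Toeplitz kernels.

For a system that loses energy through one end, the two ends play different
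roles. The basic example is due to Arlinski\u{\i}, Golinski\u{\i} and
Tsekanovski\u{\i} \cite{AGT}. They proved that all completely nonunitary
contractions with rank one defects are modelled by the \emph{truncated CMV
matrices}
\begin{equation}\label{cmv}
\cT(\{\alpha_n\})=\begin{pmatrix}
-\bar\alpha_1\alpha_0&-\rho_1\alpha_0&0&0&\ldots\\
\bar\alpha_2\rho_1&-\bar\alpha_2\alpha_1&\bar\alpha_3\rho_2&\rho_3\rho_2&\ldots\\
\rho_2\rho_1&-\rho_2\alpha_1&-\bar\alpha_3\alpha_2&-\rho_3\alpha_2&\ldots\\
\ldots&\ldots&\ldots&\ldots&\ldots
\end{pmatrix},
\end{equation}
where $\rho_n=(1-|\alpha_n|^2)^{1/2}$. Such a matrix is a unitary CMV matrix
with its first row and column removed, and we call the end at which
$\alpha_0$ sits \emph{absorbing}. If the unknown parameters lie at the
opposite end of a finite matrix, uniqueness in the mixed inverse problem
follows by counting zeros \cite[Theorem 7.4]{AGT}.

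Suppose instead that $\alpha_0,\ldots,\alpha_{m-1}$ are unknown and $m$
eigenvalues are given. A solution always exists \cite[Theorem 7.6]{AGT}.
This is a form of the theorem of Simon and Totik \cite{ST}, \cite[Theorem
1.7.15]{S}, by which one can freely prescribe a monic orthogonal polynomial
$\Phi_n$ on the unit circle and $m$ zeros of $\Phi_{n+m}$. Uniqueness is left
open both in \cite{ST} and in \cite[Section 4.1]{AGT}. Counting zeros fails
here by a factor of two: the Wronskian of two solutions has $2m-1$
coefficients and only $m$ known zeros.

The same factor appears in the continuous case. A compactly supported
potential on the half-line is determined by all its eigenvalues and
resonances \cite{BKW,Kor}; see \cite{KM1} for Dirac operators. Theorems with
mixed data can be found in \cite{XH,XY,XYY}. Let the support have length
$\ell$, and let the potential be unknown on an interval of length $a$ at an
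end through which waves escape. Counting the zeros of the Wronskian then
requires a proportion larger than $2a/\ell$ of the resonances (cf.\
\cite[Theorem 2]{XY} for the whole line), a condition that cannot be met
when $a\ge\ell/2$.

In this paper we remove the factor of two and show that nothing more can be
removed.

{\it Our main result concerns an arbitrary dissipative Dirac operator with a
locally square integrable potential known beyond the point $a$. A sequence
$\Lambda$ of its eigenvalues determines the potential on $(0,a)$ if and only
if the system $\{e^{2i\lambda x}\}_{\lambda\in\Lambda}$ is complete in
$L^2(0,a)$} (Theorem \ref{dirac}). {\it If this system is a Riesz basis, the
inverse problem is solvable exactly when the characteristic function of the
known part is square summable over $\Lambda$} (Theorem \ref{exist}).

{\it For Schr\"odinger operators, a symmetric set of resonances determines
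the outer piece of length $a$ of the potential if its radius of completeness
is larger than $a$, and does not determine it if the radius is smaller than
$a$. In particular, the critical proportion of resonances is $a/\ell$}
(Theorem \ref{schr} and Corollary \ref{prop}). {\it The uniqueness statement
holds for all canonical systems, with $a$ replaced by the travel time}
(Theorem \ref{canon}).

{\it A finite or semi-infinite truncated CMV matrix is uniquely determined
by $m$ eigenvalues and the parameters $\alpha_n$, $n\ge m$. Hence the
Simon--Totik extension is unique} (Theorem \ref{disc} and Corollary
\ref{st}).

All these uniqueness results come from one observation. The Wronskian $C$ of
two systems with a common tail satisfies a boundary relation
$C+\ovl Cw\in H^2$, where $|w|<1$ and $w$ vanishes at the eigenvalues. The
relation is linear only over the reals. Its solutions have the same zero
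sets as Paley--Wiener functions of half the bandwidth.

The paper is arranged as follows. Section 2 contains the boundary relation
and some facts on exponential systems. The discrete problem, in which the
mechanism is easiest to see, is solved in Section 3. In Section 4 we study
the boundary relation in Paley--Wiener spaces. Sections 5, 6 and 7 treat
Dirac operators, resonances, and canonical systems, respectively.

\section{Wall pairs and Paley--Wiener spaces}

\subsection{Schur functions with a common tail}
We work either in the unit disk $\Omega=\dD$, with
\[
g^\#(z)=\ovl{g(1/\bar z)},\qquad \theta(z)=z^m,
\]
or in the upper half-plane $\Omega=\dC_+$, with
\[
g^\#(z)=\ovl{g(\bar z)},\qquad \theta(z)=e^{2iaz}.
\]
In both cases $g^\#=\bar g$ on the boundary. Functions of the Hardy spaces
are identified with their boundary values. We put $H^2_-=L^2\ominus H^2$ and
denote by $P_+$, $P_-$ the orthogonal projections onto $H^2$, $H^2_-$. A
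\emph{Schur function} is an element of the closed unit ball of $H^\infty$. A
function \emph{vanishes on a sequence} $\Lambda$ if each point that occurs
$k$ times in $\Lambda$ is its zero of order at least $k$.

By a \emph{Wall pair} we mean a pair $(A,B)$ of entire functions
(polynomials of degree less than $m$ if $\Omega=\dD$) such that
\begin{equation}\label{wall}
BB^\#-AA^\#=1,\qquad |B|^2-|\theta A^\#|^2\ge1\ \text{ in }\Omega .
\end{equation}
Given a Wall pair and a Schur function $s$, called the \emph{tail}, put
\begin{equation}\label{lft}
d=B+\theta A^\#s,\qquad f=\frac{A+\theta B^\#s}{d},\qquad h=\frac AB .
\end{equation}
By \eqref{wall}, $|B|\ge1$ and $d\ne0$ in $\Omega$. If $A,B\in H^\infty$,
then $|\theta A^\#/B|\le\varkappa$, where
$\varkappa^2=1-\|B\|_\infty^{-2}$. Therefore
\begin{equation}\label{bound}
\|h\|_\infty\le\varkappa<1,\qquad |d|\ge1-\varkappa .
\end{equation}
Objects related to a second pair are marked with a tilde.

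\begin{lemma}\label{alg}
Let two Wall pairs have the same $\theta$ and be given the same tail $s$. Put
\[
C=B^\#\wt A-A\wt B^\#,\qquad D=B\wt B^\#-A^\#\wt A .
\]
Then in $\Omega$, with the origin removed if $\Omega=\dD$,
\begin{gather}
\wt d\,\wt f=d\,(C+Df),\label{zeros}\\
C+C^\#\,\wt hf=\frac{\wt A}{B}-\frac{A}{\wt B}
+\theta C^\#\,\frac{\wt h\,s}{Bd}.\label{key}
\end{gather}
In particular, if $f$ vanishes on a sequence $\Lambda$ in this domain, then
$\wt f$ vanishes on $\Lambda$ if and only if $C$ does.
\end{lemma}

\begin{proof}
Expanding and using $BB^\#-AA^\#=1$, we get
\[
C(B+\theta A^\#s)+D(A+\theta B^\#s)=\wt A+\theta\wt B^\#s,
\]
which is \eqref{zeros}. Next, $C^\#=B\wt A^\#-A^\#\wt B$, so
\[
C^\#h\wt h=A\,\frac{\wt B\wt B^\#-1}{\wt B}-\wt A\,\frac{BB^\#-1}{B}
=-C+\frac{\wt A}{B}-\frac{A}{\wt B}.
\]
Since $f-h=\theta s/(Bd)$, this gives \eqref{key}.
\end{proof}

\subsection{Exponential systems}\label{ssexp}
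Let $\Omega=\dC_+$. We write
\[
\wh g(z)=\int g(t)e^{2izt}\,dt,\qquad PW_I=\{\wh g:\ g\in L^2(I)\},
\]
and equip $PW_I$ with the norm of $L^2(\dR)$. Then
\[
\cK:=PW_{(0,a)}=H^2\cap\theta H^2_-,\qquad
PW_{(-a,a)}=\bar\theta H^2\cap\theta H^2_- .
\]
We often use that $H^2\cap L^\infty\subset H^\infty$, and that
$\|\cdot\|_\infty\le c_I\|\cdot\|_2$ on $PW_I$ for a bounded interval $I$. A
function $p$ is called \emph{symmetric} if $p(-t)=\ovl{p(t)}$ on $\dR$. For
$p=\wh g$ this means that $g$ is real.

For a sequence $\Lambda$ in $\dC_+$, let $\cE(\Lambda)$ consist of the
functions $x^je^{2i\lambda x}$, where $\lambda$ occurs in $\Lambda$ more
than $j$ times. This system is incomplete in $L^2(0,a)$ if and only if some
nonzero $p\in\cK$ vanishes on $\Lambda$. The \emph{radius of completeness}
is
\[
R(\Lambda)=\sup\{b\ge0:\ \cE(\Lambda)\text{ is complete in }L^2(0,b)\}.
\]
If $a<R(\Lambda)$, the system stays complete in $L^2(0,a)$ when finitely
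many terms of $\Lambda$ are deleted. If $a>R(\Lambda)$, its closed span has
infinite codimension. Both facts follow on multiplying $p$ by elements of
$PW_{(0,\e)}$. Let $n_\Lambda(r)$ be the number of terms with
$|\lambda|\le r$. Titchmarsh's theorem on the zeros of Fourier transforms
gives
\begin{equation}\label{titch}
R(\Lambda)\ge\frac\pi2\,\limsup_{r\to\infty}\frac{n_\Lambda(r)}{r}.
\end{equation}

Two theorems of Beurling and Malliavin \cite{BM1,BM2,Koo} are used in
Corollary \ref{prop} and in Section 7. First, if
$\sum|\IM\lambda^{-1}|<\infty$, then $R(\Lambda)=\pi D^*(\Lambda^*)$. Here
$\Lambda^*$ consists of the points $\lambda^*=1/\RE\lambda^{-1}$ with
$\RE\lambda\ne0$, and $D^*(\Lambda^*)$ is the supremum of those $c$ for
which there are disjoint intervals $I_j$ with
\[
\#(\Lambda^*\cap I_j)\ge c|I_j|,\qquad
\sum_j\frac{|I_j|^2}{1+{\rm dist}^2(0,I_j)}=\infty .
\]
Second, if an entire function $F$ is of bounded type in both half-planes,
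then for each $\e>0$ there is a nonzero $\psi\in PW_{(0,\e)}$ such that
$F\psi$ is bounded on $\dR$.

\section{Truncated CMV matrices with given last parameters}

The parameters of the matrix \eqref{cmv} form a sequence
$\{\alpha_n\}_{n=0}^N$, $N\le\infty$, of points of $\dD$, except that
$|\alpha_N|=1$ if $N<\infty$. By \cite[Sections 2 and 6]{AGT}, its
eigenvalues, with algebraic multiplicities, are the zeros of the Schur
function $f$ with the Schur parameters $\{\alpha_n\}$.

Let $s$ be the Schur function with the parameters $\{\alpha_n\}_{n\ge m}$.
By the Schur algorithm, $f$ is given by \eqref{lft}, where
\[
\begin{pmatrix}\theta B^\#&A\\ \theta A^\#&B\end{pmatrix}
=Q_0Q_1\cdots Q_{m-1},\qquad
Q_n=\frac1{\rho_n}\begin{pmatrix}z&\alpha_n\\ \bar\alpha_nz&1\end{pmatrix}.
\]
We have $\det Q_n=z$. For $|z|\le1$, multiplication of a row $(u,v)$ by
$Q_n$ does not decrease $|v|^2-|u|^2$. Hence $(A,B)$ is a Wall pair. Also
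$B(0)>0$.

\begin{theorem}\label{disc}
Let $z_1,\ldots,z_m$ be points of $\dD$, not necessarily distinct, and let
the parameters $\{\alpha_n\}_{n=m}^N$, $m\le N\le\infty$, be given. There is
exactly one choice of $\alpha_0,\ldots,\alpha_{m-1}\in\dD$ for which
$z_1,\ldots,z_m$ are eigenvalues of $\cT(\{\alpha_n\})$, counting algebraic
multiplicity.
\end{theorem}

\begin{proof}
The requirement is that $A+\theta B^\#s$ vanish on $\Lambda=\{z_j\}$. If $s$
is a finite Blaschke product, a solution exists by \cite[Theorem 7.6]{AGT}.
In general the requirement involves only finitely many values of $s$ and its
derivatives. Some finite Blaschke product has the same values, so a solution
always exists.

If some $z_j=0$, then $\alpha_0=0$, and $f/z$ solves the same problem with
$m-1$ points. In proving uniqueness we may therefore assume that all
$z_j\ne0$. Take two solutions and put $w=\wt hf$. Then $\|w\|_\infty<1$, and
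both $w$ and $C$ vanish on $\Lambda$. The function $C$ is a linear
combination of $z^k$, $|k|\le m-1$. By \eqref{key} and \eqref{bound}, the
function $G=C+C^\#w$ belongs to $H^\infty$. It also vanishes on $\Lambda$.

Suppose that $C\not\equiv0$. On $\dT$ we have $G=C(1+\nu)$, where
$\nu=w\ovl C/C$ and $\|\nu\|_\infty<1$. The equation $X+P_+(\nu X)=1$ has a
solution $X\in H^2$, and then $Y=(1+\nu)X\in1+H^2_-$. Consider the nonzero
function
\[
p=GX=CY.
\]
The first expression shows that $p\in H^2$ and that $p$ vanishes on
$\Lambda$. The second shows that its Fourier coefficients of index $\ge m$
are zero. So $p$ is a nonzero polynomial of degree less than $m$ with $m$
zeros, a contradiction.

Thus $C\equiv0$, that is, $A^\#/B=\wt A^\#/\wt B$. On $\dT$ we have
$|B|^{-2}=1-|A^\#/B|^2$, whence $|B|=|\wt B|$ there. Both polynomials are
zero-free in $\ovl\dD$ and positive at the origin. So $B=\wt B$, $A=\wt A$,
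and $f=\wt f$.
\end{proof}

\begin{corollary}\label{st}
Given a monic polynomial $\Phi_n$ of degree $n$ with all zeros in $\dD$ and
points $z_1,\ldots,z_m\in\dD$, consider the measures on $\dT$ whose $n$th
monic orthogonal polynomial is $\Phi_n$ and for which $\Phi_{n+m}$ vanishes
on $\{z_j\}$. All of them have the same $\Phi_{n+m}$.
\end{corollary}

\begin{proof}
By the Szeg\H{o} recurrence, the $m$th Schur iterate of
$\Phi_{n+m}/\Phi_{n+m}^*$ is $\Phi_n/\Phi_n^*$, where $\Phi_k^*=z^k\Phi_k^\#$
(Khrushchev's formula, see \cite[Section 4.2]{AGT}). Theorem \ref{disc}
determines the Blaschke product $\Phi_{n+m}/\Phi_{n+m}^*$, and hence its
zeros.
\end{proof}

\begin{remark}
Uniqueness from half of the expected number of conditions is familiar in
Nevanlinna--Pick interpolation with a degree constraint \cite{BGL,Ge}. There
a rational function is prescribed at points of the domain where it is
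contractive. Here $A/B^\#$ is contractive outside the disk and is prescribed
inside it.
\end{remark}

\section{A real-linear conjugation problem}

From now on $\Omega=\dC_+$. In this section we fix $a>0$, a sequence
$\Lambda$ in $\dC_+$, and a Blaschke product $\beta$ of finite degree
$r\ge0$. For Dirac operators we only need $\beta=1$.

\subsection{Zero sets of solutions}
Call $w$ \emph{admissible} if $w\in H^2\cap H^\infty$, $\|w\|_\infty<1$, and
$w$ vanishes on $\Lambda$. For such $w$ consider the real vector space
\[
\sC(w)=\{C\in PW_{(-a,a)}:\ \beta C+\ovl Cw\in H^2\}.
\]
If $C\in\sC(w)$, the function $G=\beta C+\ovl Cw$ lies in
$H^2\cap H^\infty$. Since $\theta C$ and $\theta C^\#$ belong to $H^2$, the
equality $G=\beta C+C^\#w$ holds throughout $\dC_+$.

\begin{lemma}\label{lin}
Let $w$ be admissible.
\begin{enumerate}
\item $P_+$ is injective on $\sC(w)$.
\item If a nonzero $C\in\sC(w)$ vanishes on $\Lambda$, and $\Lambda'$ is
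obtained from $\Lambda$ by deleting $r$ terms, then $\cE(\Lambda')$ is
incomplete in $L^2(0,a)$.
\item Let a nonzero $p\in\cK$ vanish on $\Lambda$, and let $\beta p\in\cK$.
Then $\sC(w)$ contains a nonzero function $\Gamma(w)$ that vanishes on
$\Lambda$. The map $w\mapsto\Gamma(w)$ is locally Lipschitz from
$H^2\cap H^\infty$ to $L^2$. If $p,\beta,w$ are symmetric, so is
$\Gamma(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $P_+C=0$, then $C^\#$ is bounded in $\dC_+$, and so is
$\beta C=G-C^\#w$. Hence the entire function $C$ is bounded. Being in
$L^2(\dR)$, it is zero.

(ii) On $\dR$ we have $G=\beta C(1+\nu)$, where $\nu=w\ovl C/(\beta C)$.
Since $\nu\in L^2$ and $\|\nu\|_\infty<1$, the equation
\[
u+P_+(\nu u)=-P_+\nu
\]
has a solution $u\in H^2$. Put $X=1+u$ and $Y=(1+\nu)X$. Then
$Y\in1+H^2_-$. The function $GX=\beta CY$ is nonzero, belongs to $H^2$, and
vanishes on $\Lambda$. Moreover $CY\in\theta H^2_-$. Let
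$\mu_1,\ldots,\mu_r$ be the zeros of $\beta$, let
$\lambda_1,\ldots,\lambda_r$ be the deleted terms, and put
\[
p=GX\prod_{j=1}^r\frac{z-\bar\mu_j}{z-\lambda_j}
={\rm const}\cdot CY\prod_{j=1}^r\frac{z-\mu_j}{z-\lambda_j}.
\]
By the first expression, $p\in H^2$ and $p$ vanishes on $\Lambda'$. By the
second, $p\in\theta H^2_-$. So $p$ is a nonzero element of $\cK$.

(iii) Now put $\nu=w\bar p/(\beta p)$. The real-linear equation
\begin{equation}\label{rh}
v+P_-(\nu\bar v)=-P_-\nu
\end{equation}
has a unique solution $v\in H^2_-$, given by the Neumann series. Put
\[
Y=1+v,\qquad X=Y+\nu\ovl Y,\qquad \Gamma=pY.
\]
Then $\Gamma$ is a nonzero element of $\theta H^2_-$. By \eqref{rh},
$X\in1+H^2$, and so
\[
\beta\Gamma+\ovl\Gamma w=\beta pX\in H^2 .
\]
The function $p_1=\theta\ovl{\beta p}$ belongs to $\cK$, and
$\ovl Y\in1+H^2$. Multiplying the last equality by $\theta\bar\beta$, we get
\[
\theta\Gamma=\theta pX-p_1\ovl Yw .
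\]
The right side belongs to $H^2$ and vanishes on $\Lambda$, because $p$ and
$w$ do. Hence $\Gamma\in\sC(w)$ and $\Gamma$ vanishes on $\Lambda$.

For two admissible functions, \eqref{rh} gives
\[
(1-\|w_1\|_\infty)\|v_1-v_2\|_2\le\|w_1-w_2\|_2+\|w_1-w_2\|_\infty\|v_2\|_2,
\]
and $\|v_2\|_2\le\|w_2\|_2/(1-\|w_2\|_\infty)$. Since $p$ is bounded,
$\Gamma$ is locally Lipschitz. Finally, the map $g(t)\mapsto\ovl{g(-t)}$
commutes with $P_-$. So the unique solution of \eqref{rh} is symmetric
whenever $\nu$ is.
\end{proof}

\subsection{From the linear problem to the nonlinear one}
The Wronskian of two potentials that differ by $\delta\in L^2(0,a)$ will
have the form
\begin{equation}\label{volt}
C_\delta=\wh\delta+\int_0^a\bigl(\delta(x)k_\delta(x)
+\ovl{\delta(x)}\,l_\delta(x)\bigr)dx,\qquad
k_\delta(x),\,l_\delta(x)\in PW_{(-x,x)},
\end{equation}
with $k_\delta,l_\delta\in L^2((0,a);L^2(\dR))$. Write $k_\delta(x)$ and
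$l_\delta(x)$ as the transforms of $\kappa_1(x,\cdot)$ and
$\kappa_2(x,\cdot)$. Then $P_+C_\delta$ is the transform of
$(I+\cV_\delta)\delta$, where
\[
(\cV_\delta g)(t)=\int_t^a\bigl(\kappa_1(x,t)g(x)
+\kappa_2(x,t)\ovl{g(x)}\bigr)dx .
\]
On the pair $(\RE g,\IM g)$ this is a Volterra operator with a square
integrable kernel. So $I+\cV_\delta$ is invertible. In particular,
\begin{equation}\label{inj}
C_\delta=0\iff\delta=0 .
\end{equation}

\begin{lemma}\label{nonlin}
For all $\delta$ near the origin of $L^2(0,a)$, let $w_\delta$ be admissible
and let $C_\delta\in\sC(w_\delta)$ have the form \eqref{volt}. Assume that
$w_\delta\in H^2\cap H^\infty$ and
$k_\delta,l_\delta\in L^2((0,a);L^2(\dR))$ are Lipschitz functions of
$\delta$. If there is a function $p$ as in Lemma \ref{lin}{\rm(iii)}, then
$C_\delta$ vanishes on $\Lambda$ for some arbitrarily small $\delta\ne0$.

The same holds within the class of real $\delta$, provided that $p$,
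$\beta$, $w_\delta$, $k_\delta(x)$ and $l_\delta(x)$ are symmetric.
\end{lemma}

\begin{proof}
Define $\gamma_\delta\in L^2(0,a)$ by
$\wh\gamma_\delta=P_+\Gamma(w_\delta)$. On a small closed ball centered at
the origin, both $\gamma_\delta$ and $(I+\cV_\delta)^{-1}$ are bounded and
Lipschitz. For small $\e>0$ the map
\[
\delta\mapsto\e(I+\cV_\delta)^{-1}\gamma_\delta
\]
is therefore a strict contraction of this ball into itself. In the symmetric
case it preserves real functions. Its fixed point has norm $O(\e)$ and
satisfies $P_+C_\delta=\e P_+\Gamma(w_\delta)$. By Lemma \ref{lin}(i),
$C_\delta=\e\Gamma(w_\delta)$. This function is nonzero and vanishes on
$\Lambda$, and $\delta\ne0$ by \eqref{inj}.
\end{proof}

\begin{remark}
Absorbing the conjugate term into a factor $1+\nu$ is a classical device for
the Markushevich boundary problem, see \cite{Lit}. The use of a Volterra
representation of the Wronskian to construct a second potential follows
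Horv\'ath \cite{Hor}.
\end{remark}

\section{Inverse problems for dissipative Dirac operators}

\subsection{The Wall pair of a Dirac system}
Let $0<\ell\le\infty$, and let $q$ be a complex function that is square
integrable on bounded subintervals of $(0,\ell)$. In $L^2((0,\ell);\dC^2)$
consider the operator
\[
L_q\begin{pmatrix}y_1\\y_2\end{pmatrix}
=\begin{pmatrix}i(y_1'+qy_2)\\-i(y_2'+\bar qy_1)\end{pmatrix},
\qquad y_1(0)=0 .
\]
If $\ell<\infty$, we add a fixed condition $y_1(\ell)=\gamma y_2(\ell)$,
$|\gamma|=1$. Then $\IM(L_qy,y)=\frac12|y_2(0)|^2$, and the Cayley transform
of $L_q$ is a contraction with rank one defects.

For $z\in\dC_+$ let $y(x,z)$ be the Weyl solution of
\begin{equation}\label{sys}
y_1'=-izy_1-qy_2,\qquad y_2'=izy_2-\bar qy_1 .
\end{equation}
It satisfies the condition at $\ell$, or is square integrable if
$\ell=\infty$. Fix a finite $a$ with $0<a\le\ell$. The quotients
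\[
f(z)=\frac{y_1(0,z)}{y_2(0,z)},\qquad s(z)=\frac{y_1(a,z)}{y_2(a,z)}
\]
are Schur functions (see \cite{Den}), and $s$ does not depend on the values
of $q$ on $(0,a)$. The eigenvalues of $L_q$ in $\dC_+$ are the zeros of $f$.
As usual, they are counted according to the orders of these zeros.

Put $\theta_x=e^{2ixz}$, and define $A_x,B_x$ by
\begin{equation}\label{nlft}
A_x'=q\theta_xB_x^\#,\qquad B_x'=q\theta_xA_x^\#,\qquad A_0=0,\quad B_0=1,
\end{equation}
where the prime denotes the derivative in $x$. Differentiation shows that
$B_xB_x^\#-A_xA_x^\#=1$, and that every solution of \eqref{sys} satisfies
\[
y(0)=e^{-ixz}
\begin{pmatrix}\theta_xB_x^\#&A_x\\ \theta_xA_x^\#&B_x\end{pmatrix}y(x).
\]
It also gives
\[
\begin{split}
\bigl(|B_x|^2-|\theta_xA_x^\#|^2\bigr)'&=4\,\IM z\,|\theta_xA_x^\#|^2,\\
\bigl(|\theta_xB_x^\#|^2-|A_x|^2\bigr)'&=-4\,\IM z\,|\theta_xB_x^\#|^2 .
\end{split}
\]
So $(A,B)=(A_a,B_a)$ is a Wall pair, $f$ is given by \eqref{lft}, and
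\begin{equation}\label{row}
|\theta B^\#|^2\le1+|A|^2\quad\text{in }\dC_+ .
\end{equation}

The integral form of \eqref{nlft} is a Volterra equation for $(A_x,B_x-1)$
with the free term $(\int_0^xq(t)\theta_t\,dt,\,0)$. The map
$g\mapsto\theta_tg^\#$ is an isometry of $PW_{(0,t)}$. Successive
approximations and Gronwall's inequality therefore show that
\begin{equation}\label{pw}
A_x,\ B_x-1\in PW_{(0,x)},
\end{equation}
and that these functions, as elements of $C([0,a];L^2(\dR))$, are Lipschitz
in $q$ on bounded subsets of $L^2(0,a)$.

\subsection{The uniqueness criterion}

\begin{theorem}\label{dirac}
Let $\Lambda\subset\dC_+$ be a sequence of eigenvalues of $L_q$, each
repeated no more often than its multiplicity. Consider the potentials
$\wt q$ such that $\wt q=q$ on $(a,\ell)$ and $\Lambda$ is a sequence of
eigenvalues of $L_{\wt q}$ in the same sense. The following are equivalent:
\begin{enumerate}
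\item $\cE(\Lambda)$ is complete in $L^2(0,a)$;
\item $q$ is the only such potential;
\item $q$ is isolated among such potentials in the norm of $L^2(0,a)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\wt q=q+\delta$, where $\delta\in L^2(0,a)$ is arbitrary. The two
potentials have the same tail $s$. Let $C_\delta$ be the function $C$ of
Lemma \ref{alg}. By \eqref{nlft},
\[
\bigl(B_x^\#\wt A_x-A_x\wt B_x^\#\bigr)'
=\delta\,\theta_xB_x^\#\wt B_x^\#-\bar\delta\,\theta_x^{-1}A_x\wt A_x .
\]
In view of \eqref{pw}, $C_\delta$ has the form \eqref{volt} with
\[
k_\delta(x)=\theta_x(B_x^\#\wt B_x^\#-1),\qquad
l_\delta(x)=-\theta_x^{-1}A_x\wt A_x .
\]
Put $w_\delta=\wt hf$. This function is admissible by \eqref{bound}, because
$\wt A\in H^2$ and $f$ vanishes on $\Lambda$. The functions $k_\delta$,
$l_\delta$ and $w_\delta$ are Lipschitz in $\delta$ on bounded sets; for
$w_\delta$ we use $|\wt B|\ge1$. The right side of \eqref{key} belongs to
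$H^2$. Hence $C_\delta\in\sC(w_\delta)$ with $\beta=1$.

Assume (i), and let $\wt f$ vanish on $\Lambda$. Then $C_\delta$ vanishes on
$\Lambda$ by Lemma \ref{alg}. So $C_\delta=0$ by Lemma \ref{lin}(ii), and
$\delta=0$ by \eqref{inj}. Thus (i) implies (ii). Clearly (ii) implies
(iii).

If (i) fails, some nonzero $p\in\cK$ vanishes on $\Lambda$. Lemma
\ref{nonlin} gives arbitrarily small $\delta\ne0$ for which $C_\delta$
vanishes on $\Lambda$. By Lemma \ref{alg} so does $\wt f$, and (iii) fails.
\end{proof}

\subsection{Existence of a potential with given mixed data}
We need the Sylvester--Winebrenner theorem \cite{SW,Den}, in the form of
\cite[Theorem 1.1]{BG}. It states that, for $\ell=\infty$, the map
$q\mapsto f$ is a bijection of $L^2(0,\infty)$ onto the set of Schur
functions with $\log(1-|f|^2)\in L^1(\dR)$. The following consequence is
essentially known (cf.\ \cite{KM2}).

\begin{lemma}\label{onto}
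Every $A\in\cK$ is the first member of the Wall pair $(A,B)$ of some
$q\in L^2(0,a)$. The function $B$ is determined by $A$, and $B(z)$ depends
continuously on $A$ for each $z\in\dC$.
\end{lemma}

\begin{proof}
In the Wall pair of a potential, $B^{\pm1}\in H^\infty$, $|B|^2=1+|A|^2$ on
$\dR$, and $B(iy)\to1$ as $y\to+\infty$. Hence
\begin{equation}\label{outer}
B(z)=\exp\Bigl(\frac1{2\pi i}\int_\dR\frac{\log(1+|A(t)|^2)}{t-z}\,dt\Bigr),
\qquad z\in\dC_+ .
\end{equation}
Given $A\in\cK$, define $B$ by \eqref{outer}. Then $A/B$ is the Schur
function of some $q\in L^2(0,\infty)$. Let $(\wt A,\wt B)$ be the Wall pair
of $q$ on $(0,a)$, and let $\sigma$ be its tail. The functions
$v=B/(\wt B+\theta\wt A^\#\sigma)$ and $u=\sigma v$ belong to $H^\infty$,
and by \eqref{lft}
\[
A=\theta\wt B^\#u+\wt Av,\qquad B=\theta\wt A^\#u+\wt Bv .
\]
On $\dR$ these equalities give $|v|^2-|u|^2=1$ and
\[
\theta u=\wt BA-\wt AB,\qquad \theta u\ovl B=A\bar v-\wt A .
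\]
The first relation shows that $u\in H^2$, and the second that $u\in H^2_-$.
So $\sigma=0$ and $A/B=\wt A/\wt B$. Then $|A|=|\wt A|$ on $\dR$, and
\eqref{outer} yields $B=\wt B$ and $A=\wt A$.

Continuity for $z\in\dC_+$ is clear from \eqref{outer}. As $A$ runs over a
bounded set, the entire functions $B$ are uniformly bounded on $\dR$ and
have exponential type at most $2a$. Vitali's theorem extends the continuity
to all $z$.
\end{proof}

\begin{theorem}\label{exist}
Let $\Lambda$ be a sequence of distinct points of $\dC_+$ such that
$\cE(\Lambda)$ is a Riesz basis of $L^2(0,a)$. Let $q$ be given on
$(a,\ell)$, with the Schur function $s$. Then $q$ has a square integrable
extension to $(0,a)$ for which $\Lambda$ consists of eigenvalues of $L_q$ if
and only if
\begin{equation}\label{l2}
\sum_{\lambda\in\Lambda}|s(\lambda)|^2<\infty .
\end{equation}
This extension is unique.
\end{theorem}

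\begin{proof}
Uniqueness follows from Theorem \ref{dirac}. By assumption, the restriction
to $\Lambda$ is an isomorphism of $\cK$ onto $\ell^2(\Lambda)$, and
$\Lambda$ lies in a horizontal strip. The equations to be solved are
\begin{equation}\label{eq}
A(\lambda)=-s(\lambda)\theta(\lambda)B^\#(\lambda),\qquad\lambda\in\Lambda .
\end{equation}
By \eqref{pw}, $B^\#(\lambda)\to1$ as $\lambda\to\infty$ in the strip. Hence
\eqref{eq} implies \eqref{l2}.

Conversely, assume \eqref{l2}. Then $s$ is not a unimodular constant, and
the numbers $r_\lambda=|s(\lambda)|(1-|s(\lambda)|^2)^{-1/2}$ are square
summable. So the convex set
\[
\cQ=\{A\in\cK:\ |A(\lambda)|\le r_\lambda\text{ for all }\lambda\in\Lambda\}
\]
is compact. For $A\in\cQ$ take $B$ from Lemma \ref{onto}. By \eqref{row},
the right side of \eqref{eq} has modulus at most
$|s(\lambda)|(1+r_\lambda^2)^{1/2}=r_\lambda$. It is therefore the sequence
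of values of a unique function $\Psi(A)\in\cQ$. The map $\Psi$ is continuous
by Lemma \ref{onto} and dominated convergence. By Schauder's theorem it has
a fixed point, and Lemma \ref{onto} provides the potential.
\end{proof}

\begin{example}
Let $\ell=\infty$ and $q\in L^2(a,\infty)$. Then $s\in H^2$, so \eqref{l2}
holds for every Riesz basis with $\inf\IM\lambda>0$. For instance, each such
$q$ has exactly one extension for which all points $\pi k/a+i$, $k\in\dZ$,
are eigenvalues. If one of these points is dropped, there are infinitely
many extensions.
\end{example}

\section{Resonances of Schr\"odinger operators}

Consider $-d^2/dx^2+V$ on $(0,\infty)$ with the Dirichlet condition at the
origin. Here $V$ is real, square integrable, and zero on $(\ell,\infty)$,
$\ell<\infty$. The \emph{Jost function} $J(z)$ is the value at $x=0$ of the
solution of $-y''+Vy=z^2y$ that equals $e^{izx}$ for $x\ge\ell$. Its zeros
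in the lower half-plane are the \emph{resonances}. We describe a set of
resonances by the conjugate sequence $\Lambda\subset\dC_+$, so that $J^\#$
vanishes on $\Lambda$. Since $J$ is symmetric, $\Lambda$ can be enlarged,
with no new information, to a sequence invariant under
$\lambda\mapsto-\bar\lambda$. We call such sequences symmetric.

\begin{theorem}\label{schr}
Let $0<a\le\ell$, and let $J^\#$ vanish on $\Lambda\subset\dC_+$. Consider
the real square integrable potentials $\wt V$ that agree with $V$ outside
$(\ell-a,\ell)$ and for which $\wt J^\#$ vanishes on $\Lambda$.
\begin{enumerate}
\item If $\cE(\Lambda)$ stays complete in $L^2(0,a)$ after the deletion of
any finite number of terms of $\Lambda$, then $V$ is the only such
potential. This is the case if $R(\Lambda)>a$.
\item If $\Lambda$ is symmetric and the closed span of $\cE(\Lambda)$ has
infinite codimension in $L^2(0,a)$, then there are such potentials
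$\wt V\ne V$ arbitrarily close to $V$. This is the case if $\Lambda$ is
symmetric and $R(\Lambda)<a$.
\end{enumerate}
\end{theorem}

Note that nothing is assumed about the eigenvalues of the two operators.

\begin{proof}
\emph{Step 1: the Wronskian.} Put $U(x)=V(\ell-x)$ and $\wt U=U+\delta$,
where $\delta\in L^2(0,a)$ is real. Let $e(x,z)$ be the solution of
$-e''+Ue=z^2e$ with $e(0)=1$, $e'(0)=iz$. By \cite[Section 1.2]{Mar},
\[
e(x,z)=e^{izx}+\int_{-x}^xK(x,t)e^{izt}\,dt .
\]
The real continuous kernel $K$ solves a linear Volterra equation with the
coefficient $U$, and so is locally Lipschitz in $U\in L^2(0,\ell)$ in the
uniform norm. Put $u=e(\ell,\cdot)$ and $v=e'(\ell,\cdot)$. Then
$J=e^{i\ell z}u^\#$. Put also $J^*=e^{2i\ell z}J^\#=e^{i\ell z}u$. Both
$J-1$ and $J^*-e^{2i\ell z}$ are symmetric elements of $PW_{(0,\ell)}$,
locally Lipschitz in $U$.

The function
\begin{equation}\label{wr}
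C=C_\delta=u\wt v-v\wt u=\int_0^a\delta(x)\,e(x,z)\,\wt e(x,z)\,dx
\end{equation}
has the form \eqref{volt}, with $l_\delta=0$ and
$k_\delta(x)=e\wt e-e^{2ixz}$. Here $k_\delta$ is symmetric and locally
Lipschitz in $\delta$. The function $u$ vanishes on $\Lambda$ and has no
common zeros with $v$. Hence
\begin{equation}\label{iff}
\wt J^\#\text{ vanishes on }\Lambda\iff C_\delta\text{ vanishes on }\Lambda .
\end{equation}

The Wronskian of $e$ and $e^\#$ is constant, so $uv^\#-vu^\#=-2iz$. The same
holds for $\wt u,\wt v$. Together with \eqref{wr} this gives
\[
u^\#\wt u^\#C-u\wt u\,C^\#=2iz(uu^\#-\wt u\wt u^\#).
\]
After multiplication by $e^{2i\ell z}$,
\begin{equation}\label{jost}
J\wt J\,C-J^*\wt J^*C^\#=2iz\,(JJ^*-\wt J\wt J^*).
\end{equation}
The left side is in $L^2(\dR)$, and the bracket on the right is in $H^2$. So
both sides belong to $H^2$.

\emph{Step 2: reduction to Section 4.} Write $\varphi_1\equiv\varphi_2$ if
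$\varphi_1-\varphi_2\in\theta H^\infty$. Since $\theta C,\theta C^\#\in H^2$,
a relation $\varphi_1C+\varphi_2C^\#\in H^2$ with
$\varphi_1,\varphi_2\in H^\infty$ is unaffected when the coefficients are
replaced by congruent ones. Let $P$ be the orthogonal projection onto $\cK$.
Then $\varphi\equiv P\varphi$ for $\varphi\in H^2\cap H^\infty$.

The operator $\varphi\mapsto P(J\varphi)$ on $\cK$ corresponds to the
identity plus a Volterra convolution on $(0,a)$, and so is invertible.
Solving $P(J\varphi)=P(1-J)$, we get $J(1+\varphi)\equiv1$. Thus $J$ is
invertible modulo $\theta$. Solving $P(Jg)=P(J^*-e^{2i\ell z})$ and using
$a\le\ell$, we get $g\in\cK$ with $Jg\equiv J^*$. The function $g$ is
symmetric and locally Lipschitz in $U$. The same applies to $\wt J$, and
\eqref{jost} turns into
\begin{equation}\label{cong}
C-g\wt g\,C^\#\in H^2 .
\end{equation}

Since $J\to1$ at infinity in $\ovl{\dC_+}$, it has finitely many zeros
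there. Let $\beta_1$ be the Blaschke product formed from its zeros in
$\dC_+$, with $\beta_1(\infty)=1$. The real zeros of $J$ and $J^*$ coincide,
with their orders. So $F=\beta_1J^*/J$ is a symmetric inner function. It
vanishes on $\Lambda$, and $F\equiv\beta_1g$.

Let $b(z)=(z-i)/(z+i)$. For every $\varphi\in L^2$ we have
$\|P_-(b^n\varphi)\|_2\to0$ as $n\to\infty$. Hence
$P(b^n\wt g)=\theta P_-(b^n\bar\theta\wt g)$ tends to zero in $\cK$, and so
uniformly on $\dR$. Choose $n$ such that
\begin{equation}\label{small}
\|P(b^n\wt g)\|_\infty<1,
\end{equation}
and put
\[
\beta=b^n\beta_1,\qquad w_\delta=-F\,P(b^n\wt g).
\]
Then $w_\delta$ is admissible and symmetric, and
$w_\delta\equiv-\beta g\wt g$. By \eqref{cong}, $C_\delta\in\sC(w_\delta)$.

\emph{Step 3: conclusion.} In case (i), let $\wt J^\#$ vanish on $\Lambda$.
By \eqref{iff} and Lemma \ref{lin}(ii), $C_\delta=0$. By \eqref{inj},
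$\delta=0$.

In case (ii), choose $n$ so that \eqref{small} holds for $\delta=0$. Then it
holds for all small $\delta$, the product $\beta$ is fixed, and $w_\delta$
is Lipschitz in $\delta$. The functions $p\in\cK$ that vanish on $\Lambda$
form an infinite-dimensional space. Those which also vanish at the poles of
$\beta$, with multiplicities, form a nonzero subspace and satisfy
$\beta p\in\cK$. This subspace is invariant under
$p(z)\mapsto\ovl{p(-\bar z)}$, so it contains a nonzero symmetric function.
It remains to apply Lemma \ref{nonlin} and \eqref{iff}.
\end{proof}

If $\ell$ is the right end of the support of $V$, the number of resonances
of modulus at most $r$ is $2\ell r/\pi+o(r)$ \cite{Zw,Kor}. We then define
the \emph{proportion} of $\Lambda$ as
$\limsup_{r\to\infty}\pi n_\Lambda(r)/(2\ell r)$.

\begin{corollary}\label{prop}
Let $\ell$ be the right end of the support of $V$, and let $0<a<\ell$. The
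restriction of $V$ to $(0,\ell-a)$ and any set of its resonances of
proportion larger than $a/\ell$ determine $V$ among the real square
integrable potentials supported in $[0,\ell]$. For each
$\tau\in(0,a/\ell)$ this fails for some set of resonances of proportion
$\tau$.
\end{corollary}

\begin{proof}
The first claim follows from \eqref{titch} and Theorem \ref{schr}(i).

Let $Z$ be the sequence of all zeros of $J^\#$ in $\dC_+$. Multiplying $J^*$
by elements of $PW_{(0,\e)}$, we see that $R(Z)\le\ell$. By the
Cartwright--Levinson theorem \cite{Koo}, $\sum_Z|\IM\lambda^{-1}|<\infty$
and $Z^*$ has density $\ell/\pi$ on each half-axis. Number the points of $Z$
with $\RE\lambda>0$ in the order of increasing $\lambda^*$. Let $\Lambda$
consist of the points with the numbers $\lceil j/\tau\rceil$, $j\ge1$, and
their mirror images. For all intervals $I$,
\[
\#(\Lambda^*\cap I)\le\tau\,\#(Z^*\cap I)+O(1).
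\]
Disjoint intervals of bounded length do not affect the divergence condition
in the definition of $D^*$. So $D^*(\Lambda^*)\le\tau D^*(Z^*)$ and
$R(\Lambda)\le\tau\ell<a$, and Theorem \ref{schr}(ii) applies. The
proportion of $\Lambda$ is at least $\tau$ because
$|\lambda|\le|\lambda^*|$, and at most $\tau$ by \eqref{titch}.
\end{proof}

\begin{remark}
Unlike Theorem \ref{dirac}, Theorem \ref{schr} does not decide the case in
which $\cE(\Lambda)$ has finite excess or finite deficiency. The loss comes
from the factor $\beta$.
\end{remark}

\section{Uniqueness for canonical systems}

For a measurable function $\eta$ on $(0,\infty)$ with $|\eta|\le1$, consider
\begin{equation}\label{cs}
y_1'=-iz(y_1+\eta y_2),\qquad y_2'=iz(\bar\eta y_1+y_2).
\end{equation}
Up to a constant unitary change of coordinates, this is the general
canonical system with a Hamiltonian of trace $2$. We recall three facts of
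the Krein--de Branges theory \cite{dB,Rem}.

First, the Weyl solution defines a Schur function $f=y_1(0)/y_2(0)$, and
$\eta\mapsto f$ is a bijection onto the whole Schur class. The zeros of $f$
are the eigenvalues of \eqref{cs} with the absorbing condition $y_1(0)=0$.

Second, for each $\xi>0$ the solutions satisfy $y(0)=My(\xi)$, where
\[
M=\begin{pmatrix}v^\#&u\\u^\#&v\end{pmatrix},\qquad
\det M=1,\qquad M(0)=I .
\]
The matrix $M$ is entire, and $M^*jM\ge j$, $MjM^*\ge j$ in $\dC_+$ for
$j={\rm diag}(-1,1)$.

Third, $t^{-1}\log\|M(it)\|$ tends, as $t\to+\infty$, to the \emph{travel
time} $\int_0^\xi\sqrt{1-|\eta|^2}\,dx$.

\begin{theorem}\label{canon}
Let $\eta(\xi+x)=\wt\eta(\wt\xi+x)$ for $x>0$, and let
\[
\int_0^\xi\sqrt{1-|\eta|^2}\,dx=\int_0^{\wt\xi}\sqrt{1-|\wt\eta|^2}\,dx=a .
\]
If $f$ and $\wt f$ vanish on a sequence $\Lambda\subset\dC_+$ with
$R(\Lambda)>a$, then $\eta=\wt\eta$ almost everywhere.
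\end{theorem}

\begin{proof}
The diagonal entries of the two matrix inequalities show that $1/v$, $u/v$,
$u^\#/v$ and $v^\#/v$ are Schur functions. The function $1/v$ has no zeros
and is analytic on $\dR$. So its inner factor is $e^{icz}$, and $c=a$ by the
formula for the travel time. Put $A=e^{iaz}u$ and $B=e^{iaz}v$. Then $B$ is
outer, and $1/B\in H^\infty$. The bounded subharmonic function
$|1/B|^2+|\theta A^\#/B|^2$ equals $1$ on $\dR$, so $(A,B)$ is a Wall pair.
The functions $A$, $B$, $\theta A^\#$, $\theta B^\#$ belong to the Smirnov
class $N^+$. The same holds for the second system.

Both $f$ and $\wt f$ are given by \eqref{lft} with the same tail $s$. The
function $d$ is outer, because $\RE(d/B)>0$. With $C$ from Lemma \ref{alg}
we have $\theta C,\theta C^\#\in N^+$. By \eqref{key}, the function
$G=C+C^\#\wt hf$ also belongs to $N^+$. It vanishes on $\Lambda$.

Suppose that $C\not\equiv0$. On $\dR$ we have $G=C(1+\nu)$, where
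$|\nu|\le|\wt h|<1$. The function $\log|1+\nu|=\log|G|-\log|C|$ is
integrable with respect to $dt/(1+t^2)$. So there is an outer function $O$
with $|O|^2=|1+\nu|$. Let $E$ be a zero-free analytic function in $\dC_+$
whose argument is the Poisson integral of $\frac12\arg(1+\nu)$. Since
$|\arg E|\le\pi/4$, the function $E$ is outer, and
$|1/E|\le\sqrt2\,\RE(1/E)$ is integrable with respect to $dt/(1+t^2)$. Now
$1+\nu=O\ovl OE/\ovl E$, and so
\[
p:=\frac{G}{OE}=C\,\frac{\ovl O}{\ovl E}.
\]
Thus $p$ and $\theta\bar p$ belong to $N^+$, and $p$ is nonzero and vanishes
on $\Lambda$.

By the multiplier theorem of Section \ref{ssexp}, there is a nonzero
$\psi\in PW_{(0,\e)}$ such that $(1+t^2)C\psi$ is bounded on $\dR$. Then
$p\psi\in L^1(\dR)$. So both $p\psi$ and $e^{2i(a+\e)t}\ovl{p\psi}$ belong
to $H^1$. Therefore $p\psi\in PW_{(0,a+\e)}$. Since $\e$ is arbitrary,
$R(\Lambda)\le a$, a contradiction.

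Hence $C\equiv0$, which gives $|B|=|\wt B|$ on $\dR$ as in Theorem
\ref{disc}. Both functions are outer and equal $1$ at the origin. So
$B=\wt B$, $A=\wt A$ and $f=\wt f$, whence $\eta=\wt\eta$.
\end{proof}

\end{document}
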